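\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restateA}{Theorem~\ref{thm:curve}}
\newtheorem*{restateB}{Theorem~\ref{thm:artin}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\dR}{\widehat{\mathrm{dR}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
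\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\title[Unbounded derived Hodge-to-de Rham differentials]{Unbounded Derived Hodge-to-de Rham Differentials\\ and Gorenstein Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an integral projective complex curve whose Hodge-completed derived Hodge-to-de Rham spectral sequence does not degenerate at any page. The curve is rational and Gorenstein, and it has one singular point. The obstruction is local: there is a commutative Artinian local $\C$-algebra on whose reduced cyclic homology Connes' periodicity operator is not nilpotent. The proof produces long periodicity chains in algebras of fixed Loewy length. An embedding theorem of Higman type and the invariant theory of matrices then place infinitely many of these chains in a single singularity.
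\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Hodge-to-de Rham spectral sequence of a smooth projective complex variety has no nonzero differentials \cite{DI}. When $X$ is singular, its place is taken by the spectral sequence
\[
E_1^{p,q}(X)=H^q\Bigl(X,\bigwedge^p\mathbb L_X\Bigr)\Longrightarrow H^{p+q}(X^{\mathrm{an}},\C)
\]
of the Hodge filtration on the Hodge-completed derived de Rham complex. Bhatt identified the abutment for arbitrary singularities, and observed that the first page is often infinite-dimensional \cite{Bh}. Almost all of that page must then cancel, and the degeneration problem asks how quickly it does so.

He and Wang \cite{HW} proved that the cancellation is complete at $E_2$ for integral projective curves with quasihomogeneous singularities. They also proved that $E_2$-degeneration fails for a locally planar curve with a nonquasihomogeneous point. This leaves the basic question of whether the spectral sequence of a singular variety always degenerates at \emph{some} page. We show that it does not, already in dimension one.

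\subsection{Main statements}

All algebras and varieties are over $\C$.

\begin{theorem}\label{thm:curve}
There is an integral projective Gorenstein curve $X$, with normalization $\mathbb P^1$ and exactly one singular point, whose derived Hodge-to-de Rham spectral sequence has $d_r\neq0$ for infinitely many $r$.
\end{theorem}

Since $X$ is a retract of $X\times\mathbb P^k$, there are examples in every positive dimension. Arbitrarily late differentials are known for compact complex manifolds \cite{BiR} and for smooth projective varieties in positive characteristic \cite{Ch}. In those settings each space has finitely many nonzero columns, so the space has to change with the page.

Theorem~\ref{thm:curve} rests on a statement about Connes' periodicity operator $S\colon\HC_m\to\HC_{m-2}$.

\begin{theorem}\label{thm:artin}
There is a commutative Artinian local algebra $A$, with residue field $\C$, such that no power of $S$ annihilates the reduced cyclic homology $\rHC_*(A)$.
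\end{theorem}

Goodwillie \cite{Go} proved that $S=0$ on $\rHC_*(A)$ if $A$ is positively graded. For any $A$ as in the theorem, he proved that $S^k\colon\rHC_{m+2k}(A)\to\rHC_m(A)$ vanishes once $k$ is large compared with $m$. Theorem~\ref{thm:artin} shows that the dependence on $m$ cannot be removed, even for one fixed commutative ring. The analogous question for simply connected spaces was raised in \cite[Problem P3]{KNWY}.

We do not estimate the embedding dimension of our examples, and we make no claim about local complete intersections.

\subsection{Method and organization}

Section~\ref{sec:criterion} reduces Theorem~\ref{thm:curve} to finding classes in negative cyclic homology that survive high powers of the periodicity operator.

Section~\ref{sec:chains} finds such classes in finite-dimensional commutative dg algebras $T_N$ of fixed Loewy length. They come from Thom--Sebastiani sums, a device used by Malgrange \cite{Ma} to produce large Jordan blocks of monodromy. The dimension of $T_N$ grows with $N$, but its generators lie in degrees of order $N$ and its structure constants follow finitely many patterns.

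Section~\ref{sec:embedding} uses these patterns to map the Koszul duals of all the $T_N$ to one finitely generated free dg algebra, injectively on cyclic homology. The result is in the spirit of the embedding theorems of Higman \cite{Hi} and Anick \cite{An}, and is proved directly. Dually, one finite-dimensional associative algebra $\Lambda$ carries all the classes.

Section~\ref{sec:commutative} replaces $\Lambda$ by a truncation of its scheme of $n$-dimensional representations and proves Theorem~\ref{thm:artin}. It uses the derived representation schemes and the stable-range method of \cite{Han,BR}. Section~\ref{sec:curve} passes a curve through this Artinian scheme. Appendix~\ref{sec:periods} contains the period calculation needed in Section~\ref{sec:chains}.

\section{Cyclic homology and a criterion for non-degeneration}\label{sec:criterion}

\subsection{Forms and negative cyclic homology}

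Commutative dg algebras are homologically graded in nonnegative degrees, with differential $\partial$. A bar over an augmented algebra denotes its augmentation ideal.

For semi-free $Q$, let $\Omega_Q$ be the algebra of forms, with anticommuting differentials $\partial$ and $d$. The map
\begin{equation}\label{eq:hkr}
b_0\otimes\cdots\otimes b_n\longmapsto b_0\,db_1\cdots db_n/n!
\end{equation}
from the normalized Hochschild complex is a quasi-isomorphism of mixed complexes \cite{BV}. Thus $(\Omega_Q[[u]],\partial+ud)$ computes $\HC^-(Q)$. For an $n$-form $\psi$, we say that $\psi u^k$ has \emph{Hodge degree} $n-k$. Decomposing by Hodge degree gives
\begin{equation}\label{eq:hodge}
\HC^-_m(Q)\cong\prod_pH^{2p-m}(F^p\dR_Q).
\end{equation}
By passing to resolutions, this holds naturally for all commutative dg algebras; compare \cite{Ant}. The operator $u$ is induced by the maps $F^{p+1}\to F^p$.

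The connecting map $\beta\colon\HC_{m-1}\to\HC^-_m$ is natural and intertwines $S$ with $u$, up to sign. We use two theorems of Goodwillie \cite[II.4, II.5]{Go}.
\begin{itemize}
\item[(G1)] If a dg algebra has a second grading preserved by $\partial$, then $u$ acts as zero on the negative cyclic homology of each nonzero weight.
\item[(G2)] If the augmentation ideal is nilpotent, then reduced periodic cyclic homology vanishes. Hence $\beta$ is an isomorphism on reduced groups.
\end{itemize}

\subsection{Koszul duality}\label{subsec:koszul}

Let $T$ be a finite-dimensional augmented dg algebra in nonnegative homological degrees, not necessarily commutative. Let $G(T)$ be the graded dual of its bar construction. It is the free algebra on $\bar T^*$, where the dual of an element of degree $h$ has cohomological degree $h+1$. Let $F(T)\to T$ be the bar--cobar resolution. For an augmented algebra $G$ put $G_\natural=\bar G/[\bar G,\bar G]$.

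Up to a shift, $G(T)_\natural$ is dual to Connes' complex of $\bar T$. In particular, that complex depends only on the bar coalgebra \cite{Qu}. A morphism $\varphi\colon G(T)\to G(T')$ transposes to a morphism of bar coalgebras, or equivalently to a dg algebra morphism
\[
\varphi^\vee\colon F(T')\longrightarrow T .
\]
The induced map $\rHC(T')=\rHC(F(T'))\to\rHC(T)$ is the transpose of $H(\varphi_\natural)$. We call a morphism $\varphi$ of free dg algebras \emph{$\natural$-injective} if $H(\varphi_\natural)$ is injective. In the present situation this means that $\varphi^\vee$ is surjective on $\rHC$.

\subsection{The criterion}

\begin{lemma}\label{lem:criterion}
Let $X$ be an integral projective curve with one singular point, with local ring $\cO$. Suppose that for arbitrarily large $k$ there are
\begin{enumerate}
\item a commutative dg algebra $T$ having a semi-free model generated in degrees at least two, with a morphism $\cO\to T$ in the homotopy category;
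\item a class $\xi$ in the image of $\HC^-(\cO)\to\HC^-(T)$, of Hodge degree at least $k+2$, with $u^k\xi\ne0$.
\end{enumerate}
Then $d_r\ne0$ for infinitely many $r$.
\end{lemma}

\begin{proof}
For $p\ge2$, the cohomology sheaves of $\bigwedge^p\mathbb L_X$ are supported at the singular point. Hence $\mathrm R\Gamma(X,F^p\dR_X)\simeq F^p\dR_{\cO}$; call this complex $F^p$. Moreover $E_\infty^{p,q}(X)=0$ for $p\ge2$ \cite[\S2.2]{HW}.

Suppose that the spectral sequence degenerates at $E_r$. For $p'>r$, the vanishing of the column $E_r^{p',*}$ gives
\[
u^{r-1}H^m(F^{p'})\subseteq u^rH^m(F^{p'+1}).
\]
Choose $k\ge r$. By \eqref{eq:hodge}, $\xi$ is the image of some $z\in H^m(F^{p+k})$ with $p\ge2$. Applying the inclusion repeatedly shows that $u^kz$ comes from $H^m(F^{p'})$ for every large $p'$. On the model of $T$, the $n$-forms have cohomological degree at most $-n$. So $H^m(F^{p'}\dR_T)=0$ for large $p'$, and $u^k\xi=0$. This is a contradiction.
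\end{proof}

\section{Long periodicity chains in fixed Loewy length}\label{sec:chains}

\subsection{One block}

Fix $N\ge1$ and put $\delta=1/(20N)$. Let $Q$ be the free graded-commutative algebra on the following generators.
\[
\begin{array}{c|c|c}
\text{generator}&\text{weight}&\text{degree}\\\hline
x,\ y,\ x',\ y',\ z_0&1/5&8N\\
\tilde x,\ \tilde y,\ \tilde x',\ \tilde y'&3/10&12N\\
a,\ a'&1/10&4N-1\\
z_1&1/5+\delta&8N+2\\
p_i\ \ (0\le i\le N)&1/5+i\delta&8N+2i\\
q_i\ \ (0\le i<N)&3/5-(i+1)\delta&24N-2i-2
\end{array}
\]
Only $a$ and $a'$ are odd. The differential is
\[
\partial\tilde x=ax,\qquad\partial\tilde y=ay,\qquad\partial\tilde x'=a'x',\qquad\partial\tilde y'=a'y',
\]
and it is zero on the other generators. It preserves weights. The elements $\Delta=x\tilde y-y\tilde x$ and $\Delta'=x'\tilde y'-y'\tilde x'$ are cycles. Put
\begin{gather*}
g=z_0^5+p_0^5+p_N^4+\sum_{i=0}^{N-1}q_i(z_1p_i+z_0p_{i+1}),\\
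f_0=\Delta^2+x^5+y^5+\Delta'^2+x'^5+y'^5+g,\qquad f_+=aa'z_0^3z_1,\qquad f=f_0+f_+ .
\end{gather*}
Both $f_0$ and $f_+$ are cycles of degree $40N$. However, $f_0$ has weight $1$ and $f_+$ has weight $1+\delta$. The role of $g$ is to make this discrepancy possible while all generators have large degree and all equations have bounded polynomial degree.

Consider the twisted de Rham complex and the operator
\[
\cK=(\Omega_Q[u],\ D_f=\partial+ud-df\wedge),\qquad t=f+u(u\partial_u-n),
\]
where $n$ acts by the form degree. The following is proved in Appendix~\ref{sec:periods}.

\begin{proposition}\label{prop:block}
Suppose that $5\mid N$. There are an odd cycle $\eta\in\cK$, a rational number $\alpha_0$, and $\C[u]$-linear maps $\Psi_0,\Psi_1\colon\cK\to\C[u^{\pm1}]$ that vanish on boundaries and on even elements, with the following properties.
\begin{enumerate}
\item $\Psi_s\circ t=u(u\partial_u+\alpha_s)\circ\Psi_s$, where $\alpha_1=\alpha_0+1+\delta$.
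\item $\Psi_1-u^{-1}\Psi_0$ takes values in $\C[u]$.
\item $\Psi_0(\eta)=1$ and $\Psi_1(\eta)=u^{-1}$.
\item $\Psi_s$ vanishes on forms of degree greater than $2N+11$. If $\psi\in\Omega_Q$ is a monomial with $c$ undifferentiated factors, then every power $u^k$ occurring in $\Psi_s(\psi)$ has $k\ge c/10-6$.
\end{enumerate}
\end{proposition}

\subsection{Thom--Sebastiani sums and truncation}

Let $f_N\in Q^{\otimes N}$ be the sum of the $N$ copies of $f$, and set
\[
B_N=Q^{\otimes N}[\varepsilon],\qquad\partial\varepsilon=f_N,\qquad L=150,\qquad T_N=B_N/\bar B_N^{\,L}.
\]
The algebra $T_N$ is finite-dimensional, and $\bar T_N$ lies in degrees at least $4N-1$. The symmetric group $S_N$ permutes the $N$ blocks.

\begin{proposition}\label{prop:chain}
If $10\mid N$, there is a class $\xi_N\in\HC^-(T_N)$, of a single Hodge degree at least $N$, on which $S_N$ acts by the sign character and for which $u^{N/2}\xi_N\neq0$.
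\end{proposition}

\begin{proof}
We first find a class on $B_N$ that survives $u^N$. We then show that truncation costs at most half of this length.

\begin{enumerate}
\item \emph{The Hodge pieces of $B_N$.} Let $\cK_N$ be the $N$th tensor power of $\cK$ over $\C[u]$. It is the twisted complex of $f_N$, and we define $D_f$ and $t$ on it using $f_N$. Put $\zeta^{[j]}=(d\varepsilon)^j/j!$ for $j\ge0$, and $\zeta^{[j]}=0$ for $j<0$. For an $n$-form $\psi$ on $Q^{\otimes N}$, set
\[
\Phi_P(\psi u^k)=\psi u^k\zeta^{[P-n+k]}.
\]
The part of $\Omega_{B_N}[u]$ of Hodge degree $P$ is $\Phi_P(\cK_N)\oplus\varepsilon\Phi_P(\cK_N)$. Write $D=\partial+ud$. Since $\partial(d\varepsilon)=-df_N$, we have
\begin{equation}\label{eq:cone}
\begin{gathered}
D\Phi_P=\Phi_PD_f,\qquad u\Phi_{P+1}=\Phi_Pu,\\
D(\varepsilon\Phi_P\psi)=\Phi_P\bigl(t\psi+(P+1)u\psi\bigr)-\varepsilon\Phi_PD_f\psi .
\end{gathered}
\end{equation}

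\item \emph{A cocycle.} For $I\subseteq\{1,\dots,N\}$, let $\Psi_I$ be the tensor product with $\Psi_1$ in the positions belonging to $I$ and $\Psi_0$ elsewhere. It satisfies Proposition~\ref{prop:block}(1) with exponent $N\alpha_0+|I|(1+\delta)$. Choose an integer $P\ge N(2N+11)$ such that $P'=P+N(\alpha_0+1)$ is positive. Writing $[u^k]$ for the coefficient of $u^k$, define
\[
\Theta=\sum_I\frac{(-1)^{N-|I|}}{P'+|I|\delta}\,[u^{N-|I|}]\,\Psi_I\colon\cK_N\longrightarrow\C .
\]
This functional kills boundaries. By Proposition~\ref{prop:block}(1) and (2),
\[
\Theta\circ\bigl(t+(P+1)u\bigr)=\sum_I(-1)^{N-|I|}[u^{N-|I|-1}]\Psi_I=[u^{-1}](\Psi_1-u^{-1}\Psi_0)^{\otimes N}=0 .
\]
It also kills $\ker\Phi_P$, by Proposition~\ref{prop:block}(4). Regard $\Theta$ as a functional on $\Phi_P(\cK_N)$, and extend it by zero to the terms containing $\varepsilon$ and to the other Hodge degrees. By \eqref{eq:cone}, it is a cocycle on $\Omega_{B_N}[[u]]$.

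Let $\xi=\Phi_{P+N}(\eta^{\otimes N})$. This is a cycle, and $S_N$ acts on it by the sign because $\eta$ is odd. Proposition~\ref{prop:block}(3) gives
\[
\Theta(u^N\xi)=\pm\sum_{k=0}^N\binom Nk\frac{(-1)^k}{P'+k\delta}=\pm\frac{N!\,\delta^N}{\prod_{k=0}^N(P'+k\delta)}\neq0 .
\]
Replacing $\xi$ by a suitable component, we may assume that it is homogeneous in total degree. Only coefficients of $u^k$ with $k\le N$ enter $\Theta$. Hence, by Proposition~\ref{prop:block}(4),
\begin{equation}\label{eq:support}
\Theta\text{ kills every monomial with more than $70N$ undifferentiated factors.}
\end{equation}

\item \emph{Truncation.} Filter the Hochschild complex of $B_N$ by powers of $J=\bar B_N^{\,L}$, as in \cite[II.5]{Go}. Thus $\mathrm{Fil}^k$ is spanned by the tensors of monomials $b_0\otimes\cdots\otimes b_n$ with $\sum_i\lfloor\deg b_i/L\rfloor\ge k$, where $\deg$ is polynomial degree. The quotient by $\mathrm{Fil}^1$ is the Hochschild complex of $T_N$. The $k$th graded piece is the weight-$k$ part of the Hochschild complex of $\operatorname{gr}_JB_N$. By (G1), for $k\ge1$ the operator $u$ maps the negative cyclic homology of $\mathrm{Fil}^k$ into the image of that of $\mathrm{Fil}^{k+1}$.

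Let $\xi_N$ be the image of $\xi$ in $\HC^-(T_N)$. If $u^{N/2}\xi_N=0$, then $u^{N/2}\xi$ comes from $\mathrm{Fil}^1$. Therefore $u^N\xi$ comes from $\mathrm{Fil}^{N/2+1}$. The map \eqref{eq:hkr} sends $\mathrm{Fil}^k$ to forms with at least $k(L-1)$ undifferentiated factors. Since $149(N/2+1)>70N$, \eqref{eq:support} gives $\Theta(u^N\xi)=0$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\section{An embedding theorem for free dg algebras}\label{sec:embedding}

In this section the grading is cohomological, and the differential is written $d$.

\subsection{Affine cell algebras}

A \emph{finite cell algebra} is an augmented dg algebra that is free on a finite ordered set of generators of positive degree, such that the differential of each generator involves only earlier ones. A generator is \emph{closed} if its differential is zero. A morphism between free dg algebras is \emph{bounded} if there is a uniform bound on the number of nonclosed letters in the words that occur in the images of the generators.

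Fix a finite ordered set of \emph{types}. For each type $\tau$ we are given:
\begin{itemize}
\item a monoid $\Gamma_\tau=\N^{d_\tau}$ with an additive function $\deg\colon\Gamma_\tau\to2\N$ that is positive on nonzero elements;
\item integers $e_\tau>\sigma_\tau>0$, with $\sigma_\tau$ even.
\end{itemize}
For a list $\lambda=(\tau_1,\dots,\tau_k)$, possibly empty, put $\Gamma_\lambda=\prod\Gamma_{\tau_i}$, and extend $\deg$, $e$ and $\sigma$ additively. A map $\Gamma_\lambda\to\Gamma_\mu$ is \emph{affine} if it has the form $n\mapsto An+b$, where $A$ is a degree-preserving monoid homomorphism and $b\in\Gamma_\mu$. For given $\lambda$ and $\mu$ there are only finitely many such $A$.

\begin{definition}\label{def:affine}
An \emph{affine cell algebra} is a dg algebra $\mathbf G$ that is free on generators $c_\tau(n)$, $n\in\Gamma_\tau$, of degree $e_\tau+\deg n$, with
\[
dc_\tau(n)=\sum\kappa\,c_\nu(\phi(n)).
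\]
Here $c_\nu(n_1,\dots,n_k)=c_{\tau_1}(n_1)\cdots c_{\tau_k}(n_k)$ for $\nu=(\tau_1,\dots,\tau_k)$. The sum is over a finite set of triples $(\kappa,\nu,\phi)$ depending only on $\tau$. In each triple, $\kappa\in\C$, the list $\nu$ consists of types earlier than $\tau$ and has $\sigma_\nu>\sigma_\tau$, and $\phi\colon\Gamma_\tau\to\Gamma_\nu$ is affine.
\end{definition}

\begin{theorem}\label{thm:embedding}
Every affine cell algebra admits a bounded $\natural$-injective morphism to a finite cell algebra generated in degree one.
\end{theorem}

We realize $\mathbf G$ as an endomorphism algebra in a category with finiteness properties. We then extract a finite part of a resolution of that category, and lower the degrees of its generators.

\subsection{A category of operators}

Let $\cM$ be the linear category whose objects are the lists of types, with morphisms defined as follows. If $\sigma_\mu>\sigma_\lambda$, a basis of $\cM(\lambda,\mu)$ consists of all affine maps $\Gamma_\lambda\to\Gamma_\mu$. A basis of $\cM(\lambda,\lambda)$ consists of the translations. All other morphism spaces are zero. Concatenation of lists makes $\cM$ monoidal. Put
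\[
\cA(\lambda,\mu)=\bigoplus_\nu\cM(\lambda,\mu\nu),\qquad(\nu',\phi')\circ(\nu,\phi)=\bigl(\nu'\nu,(\phi'\times\mathrm{id}_\nu)\phi\bigr).
\]
The summands with $\nu=\emptyset$ make $\cM$ a subcategory of $\cA$.

Consider the right dg $\mathbf G$-modules $\C[\Gamma_\lambda]\otimes\mathbf G$, where $[n]\otimes1$ is a cycle of degree $\deg n+\sigma_\lambda$. Let $(\nu,\phi)\in\cA(\lambda,\mu)$ act by
\[
[n]\otimes g\longmapsto[\phi_\mu(n)]\otimes c_\nu(\phi_\nu(n))\,g,
\]
where $\phi_\mu$ and $\phi_\nu$ are the two components of $\phi$. This action is faithful, because finitely many distinct affine maps take distinct values at some point. The differential of this operator is obtained by applying $d$ to $c_\nu(\phi_\nu(n))$. By Definition~\ref{def:affine}, it again lies in $\cA$. Thus $\cA$ is a dg category, and $\cA(\emptyset,\emptyset)=\mathbf G$.

If $\phi(n)=An+b$, then $(\nu,\phi)$ has degree
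\[
\deg b+(e_\nu-\sigma_\nu)+(\sigma_{\mu\nu}-\sigma_\lambda).
\]
This is positive unless $(\nu,\phi)$ is an identity. Let $\bar\cA$ be the ideal of morphisms of positive degree. Let $\cA_\natural$ be $\bigoplus_\lambda\bar\cA(\lambda,\lambda)$ modulo graded commutators.

\begin{lemma}\label{lem:operators}\leavevmode
\begin{enumerate}
\item The chain map $\mathbf G_\natural\to\cA_\natural$ has a left inverse.
\item Forget the differential of $\cA$, and let $\C_\lambda$ denote the simple module at $\lambda$. Then $\Tor^{\cA}_j(\C_\mu,\C_\lambda)$ is finite-dimensional for all $j,\lambda,\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item For a basis element $(\nu,\phi)\in\bar\cA(\lambda,\lambda)$, put
\[
\tr(\nu,\phi)=\sum_{\phi_\lambda(n)=n}c_\nu(\phi_\nu(n))\in\mathbf G_\natural
\]
if $\phi_\lambda$ has finitely many fixed points, and put $\tr(\nu,\phi)=0$ otherwise. The differential does not change $\phi_\lambda$, so $\tr$ is a chain map. For basis morphisms $f_1\colon\lambda\to\mu$ and $f_2\colon\mu\to\lambda$, the fixed points of $f_2f_1$ and $f_1f_2$ are in bijection, and the corresponding words differ by a rotation. Hence $\tr$ kills graded commutators. On $\bar\cA(\emptyset,\emptyset)$ it is the natural projection.

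\item We work with left modules, and begin over $\cM$. Consider the $\cM$-modules $M$ such that every $M(\mu)$ is finitely generated over the polynomial ring $\C[\Gamma_\mu]=\cM(\mu,\mu)$. Representable modules have this property, since there are finitely many linear parts $A$. Only finitely many lists $\lambda$ have $\sigma_\lambda\le\sigma_\mu$. Thus a sum of representables, each occurring finitely often, also has the property, and so do its submodules. It follows that $\C_\lambda$ has a resolution by such sums.

The right $\cM$-module $\cA(-,\mu)=\bigoplus_\nu\cM(-,\mu\nu)$ is projective. Induction from $\cM$ to $\cA$ is therefore exact, and $M_\lambda=\cA\otimes_\cM\C_\lambda$ has a resolution of the same kind over $\cA$. The space $M_\lambda(\mu)$ is one-dimensional if $\mu$ is a prefix of $\lambda$, and is zero otherwise. In particular $M_\emptyset=\C_\emptyset$.

Let $\alpha=(\tau,\mathrm{id})\in\cA(\lambda\tau,\lambda)$. For a nonidentity basis morphism $\phi$ of $\cM$ with source $\lambda$, we have $\phi\circ\alpha=(\tau,\mathrm{id})\circ(\phi\times\mathrm{id}_\tau)$. So $\phi$ kills the class of $\alpha$ in $M_{\lambda\tau}$. This class defines an exact sequence
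\[
0\longrightarrow M_\lambda\longrightarrow M_{\lambda\tau}\longrightarrow\C_{\lambda\tau}\longrightarrow0,
\]
and the assertion follows.\qedhere
\end{enumerate}
\end{proof}

\subsection{Extracting a finite model}

\begin{lemma}\label{lem:finite}
Every affine cell algebra admits a bounded $\natural$-injective morphism to a finite cell algebra.
\end{lemma}

\begin{proof}
Choose \emph{levels} $\ell_\tau\ge1$ inductively, so that $\ell_\nu\le\ell_\tau-2$ for every list $\nu$ occurring in $dc_\tau$. Here $\ell$ is extended additively. Give $(\nu,\phi)$ level $\ell_\nu$.

\begin{enumerate}
\item \emph{Lifting to the standard resolution.} Let $\pi\colon\widetilde\cA\to\cA$ be the bar--cobar resolution. It is the free category on the bar words $[f_1|\cdots|f_k]$ in $\bar\cA$, all of which have positive degree. Give such a word level $k-1+\sum\ell(f_i)$. Then $\pi$ preserves levels, and $d=d_0+d'$. Here $d_0$ is the bar--cobar differential of the underlying graded category and lowers the level by exactly one. The term $d'$ lowers it by at least two.

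The kernel of $\pi$ is $d_0$-acyclic. By removing top-level components successively, we see that a $d$-cycle of level at most $l$ in $\ker\pi$ bounds an element of level at most $l+1$ in $\ker\pi$. By induction on types, the identity of $\mathbf G$ therefore lifts to a morphism $\varphi\colon\mathbf G\to\widetilde\cA(\emptyset,\emptyset)$ with $\varphi(c_\tau(n))$ of level at most $\ell_\tau$. Explicitly, for $c=c_\tau(n)$ one corrects $[c]$ by a primitive of $\varphi(dc)-d[c]$. By Lemma~\ref{lem:operators}(1), the map $H(\mathbf G_\natural)\to H(\widetilde\cA_\natural)$ is injective.

\item \emph{Removing contractible generators.} Let $b$ be the linear part of $d_0$, that is, the bar differential. Split the generators as $H\oplus U\oplus bU$, with $bH=0$ and $b$ injective on $U$. We do so homogeneously for source, target, degree, level and bar length. Then $H$ is the $\Tor$ of Lemma~\ref{lem:operators}(2). Since bar length is at most one more than level, $H$ is finite-dimensional for each source, target and level.

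For $v\in U$, the difference $dv-bv$ is a sum of decomposable terms and of linear terms of smaller level. By induction on degree and level, $H\oplus U\oplus dU$ freely generates $\widetilde\cA$. The quotient $\mathcal R=\widetilde\cA/(U,dU)$ is therefore free on $H$. The quotient map does not raise levels, and the differential of $\mathcal R$ lowers them. On indecomposables, the quotient map has acyclic kernel. Filtering by word length, which is bounded in each degree, shows that $\widetilde\cA_\natural\to\mathcal R_\natural$ is a quasi-isomorphism.

\item \emph{Finiteness.} Put $K=\max\sigma_\tau$ and $l_0=\max\ell_\tau$. A basis morphism $(\nu,\phi)\colon\lambda\to\mu$ satisfies $\sigma_\lambda\le\sigma_\mu+\sigma_\nu\le\sigma_\mu+K\ell_\nu$. Hence every generator $v\colon\lambda\to\mu$ of $\mathcal R$ satisfies $\sigma_\lambda\le\sigma_\mu+K\ell(v)$.

Let $H'$ be the set of generators with $\sigma_\mu+K\ell(v)\le Kl_0$. It is finite. Every letter of a path with target $\mu$ and level $l$ belongs to $H'$, provided that $\sigma_\mu+Kl\le Kl_0$. Thus $H'$ generates a dg subcategory $\mathcal R'$ that contains the image of $\mathbf G$.

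Let $R$ be the free \emph{algebra} on $H'$, with the same differential. Ordering its generators by level makes it a finite cell algebra. The complex $\mathcal R'_\natural$ is a direct summand of $R_\natural$; a complement is spanned by the cyclic words that are not closed paths. So $\mathbf G\to R$ is $\natural$-injective. It is bounded, because generators of level zero are closed and the generators of $\mathbf G$ have images of level at most $l_0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Lowering the degrees}

\begin{lemma}\label{lem:lowering}
Every finite cell algebra $R$ admits a $\natural$-injective morphism to a finite cell algebra generated in degree one, under which closed generators map to polynomials in closed generators.
\end{lemma}

\begin{proof}
Let $v$ be the first generator of degree $m\ge2$. We replace it by one generator of degree $m-1$ and several of degree one. This lowers $\sum(\deg-1)$, taken over the generators, so the process terminates.

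Let $\mathbf c$ be the column of all words of length two in the generators preceding $v$. By freeness, there are a unique matrix $Z$ and a unique row $\mathbf r$ with $d\mathbf c=Z\mathbf c$ and $dv=\mathbf r\mathbf c$. The entries of $Z$ have degree one, and those of $\mathbf r$ have degree $m-1$. From $d^2=0$ we obtain
\[
dZ=Z^2,\qquad d\mathbf r=(-1)^m\mathbf rZ .
\]
Assign levels to the generators so that $d$ lowers the total level. Ordering $\mathbf c$ by level makes $Z$ strictly triangular.

Replace $v$ by a generator $q$ and two columns $\boldsymbol\iota,\mathbf h$ of generators of degree one, and a generator $\kappa$ of degree $m-1$, with
\[
dq=0,\qquad d\boldsymbol\iota=Z\boldsymbol\iota,\qquad d\mathbf h=Z\mathbf h+\mathbf c-\boldsymbol\iota q,\qquad d\kappa=\mathbf r\boldsymbol\iota .
\]
If $dv=0$, omit $\boldsymbol\iota$ and $\mathbf h$. The identities above give $d^2=0$, and they show that
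\[
j(v)=(-1)^{m-1}\mathbf r\mathbf h+\kappa q
\]
has differential $\mathbf r\mathbf c$. Substituting $j(v)$ for $v$ in the later differentials gives a finite cell algebra $R^+$ and a morphism $j\colon R\to R^+$. It has the required property for closed generators.

To split $j_\natural$, let $M$ be the free left dg $R$-module on a cycle $e$ of degree zero, a column $\hat{\boldsymbol\iota}$ of degree one, and an element $\hat\kappa$ of degree $m-1$. Its differential is $d\hat{\boldsymbol\iota}=Z\hat{\boldsymbol\iota}$, $d\hat\kappa=\mathbf r\hat{\boldsymbol\iota}$. Let the generators of $R^+$ act on the right, $R$-linearly, by
\[
e\cdot w=we,\qquad e\cdot\boldsymbol\iota=\hat{\boldsymbol\iota},\qquad e\cdot\kappa=\hat\kappa,\qquad\hat{\boldsymbol\iota}\cdot q=\mathbf ce,\qquad\hat\kappa\cdot q=ve .
\]
Here $w$ is any old generator other than $v$, and all other values on basis elements are zero. The operator $q$ is closed because $d\mathbf c=Z\mathbf c$ and $dv=\mathbf r\mathbf c$. The formulas for $d\boldsymbol\iota$ and $d\kappa$ hold by the definition of $M$. The formula for $d\mathbf h$ holds because $\boldsymbol\iota q$ acts as $\mathbf c$. For every $w\in\bar R$, the element $j(w)$ sends $e$ to $we$ and kills the other basis elements, so the differentials of the old generators are also respected. The supertrace on $\End_R(M)$ now gives a chain map $R^+_\natural\to R_\natural$ that is left inverse to $j_\natural$.
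\end{proof}

Composing the morphisms of Lemmas~\ref{lem:finite} and~\ref{lem:lowering} proves Theorem~\ref{thm:embedding}.

\subsection{Application to the algebras $T_N$}

We need two morphisms with opposite traces. They will be used in Section~\ref{sec:commutative} to build traceless representations.

\begin{corollary}\label{cor:universal}
There is a finite cell algebra $R$, generated in degree one, that admits morphisms $\varphi_+,\varphi_-\colon G(T_N)\to R$ for every $N\ge300$ with the following properties. They are bounded uniformly in $N$, the morphism $\varphi_+$ is $\natural$-injective, and $(\varphi_-)_\natural=-(\varphi_+)_\natural$ as chain maps.
\end{corollary}

\begin{proof}
The generators $c_M$ of $G(T_N)$ are dual to the monomials $M$ of $B_N$ with $1\le\deg M<L$, where $\deg$ is polynomial degree. The differential $dc_M$ has a term $\pm c_{M'}c_{M''}$ for each factorization $M=\pm M'M''$. It also has a multiple of $c_{M'}$ for each $M'$ such that $M$ occurs in $\partial M'$; in that case $\deg M'<\deg M$.

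\begin{enumerate}
\item \emph{Opposite traces.} Let $\mathbf G$ be free on a closed generator $\alpha$ of degree $3$ and on generators $\psi_M$ of degree $|c_M|-3$, for all $N\ge300$ and all $M$. Obtain $-d\psi_M$ from $dc_M$ by replacing $c_{M'}$ with $\psi_{M'}$ and $c_{M'}c_{M''}$ with $\psi_{M'}\alpha\psi_{M''}$. Then $i_+(c_M)=\alpha\psi_M$ commutes with differentials. Cancelling $\alpha$ shows that $d^2=0$ on $\mathbf G$.

For homogeneous $g$ of positive degree, write $i_+(g)=\alpha Y$ and put $i_-(g)=(-1)^{|g|}Y\alpha$. This is also a morphism of dg algebras. Since $\alpha$ is odd, $(i_-)_\natural=-(i_+)_\natural$. The map $(i_+)_\natural$ identifies $G(T_N)_\natural$ with the span of the cyclic words that alternate between $\alpha$ and the $\psi_M$ belonging to $N$. The remaining cyclic words span a complementary subcomplex.

It now suffices to show that $\mathbf G$ is affine, and to compose $i_\pm$ with the morphism of Theorem~\ref{thm:embedding}.

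\item \emph{Types.} Every generator of $B_N$ other than $\varepsilon$ has a block number in $\{1,\dots,N\}$. The generators $p_i$ and $q_i$ also have a subscript. Given $M$, list in increasing order the distinct integers among $0$, $N$, and the block numbers and subscripts occurring in $M$. Call the differences of consecutive entries the \emph{gaps} of $M$.

The type of $M$ consists of $M$ with each index replaced by its position in the list, together with the positions and values of the gaps smaller than $300$. Write the other gaps as $300+n_1,\dots,300+n_d$. There are finitely many types. The monomials of a given type, over all $N\ge300$, correspond bijectively to the points $n\in\N^d$. By the table in Section~\ref{sec:chains}, increasing a gap by one raises the degree of each factor of $M$ by a positive even integer that depends only on the type. The generator $\alpha$ forms one further type, with $d=0$.

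\item \emph{The differential.} Order the factors of monomials by block number, name and subscript. Whether some factors of $M$ form a monomial of $f_N$, or of the differential of another generator, depends only on the type. Indeed, it involves only equalities of indices, gaps equal to one, and the endpoints $0$ and $N$. Hence the shapes and coefficients of the terms of $d\psi_M$ depend only on the type of $M$.

Each gap of a monomial occurring in $d\psi_M$ is a sum of consecutive gaps of $M$. The type of that monomial is therefore constant, and its parameter is an affine function of $n$ with nonnegative integer coefficients. The linear part of each term preserves degrees, because $d$ is homogeneous.

Finally, order the types by $\deg M$, with $\alpha$ first. Put $\sigma=2$ for $\alpha$ and $\sigma=4L-2\deg M$ for $\psi_M$. Every term of $d\psi_M$ has larger $\sigma$ than $\psi_M$. Also $|\psi_M|\ge4N-3>4L$. Thus Definition~\ref{def:affine} is satisfied.\qedhere
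\end{enumerate}
\end{proof}

\section{Passage to a commutative Artinian ring}\label{sec:commutative}

\subsection{The traceless representation algebra}

Fix $R$ as in Corollary~\ref{cor:universal}. Its differential is quadratic and triangular. So $R=G(\Lambda)$ for a finite-dimensional associative algebra $\Lambda$, concentrated in degree zero, with $\bar\Lambda$ nilpotent. We identify the generators of $R$ with the dual basis of $\bar\Lambda$.

Assign levels $\ell(b)\ge0$ to the generators, so that closed generators have level zero and $d$ lowers the total level by at least two. Dually,
\begin{equation}\label{eq:levels}
\ell(b'')\ge\ell(b)+\ell(b')+2\quad\text{whenever $b''$ occurs in the product }bb'.
\end{equation}
By boundedness, there is $l_0$ such that all the elements $\varphi_\pm(c_M)$, for all $N$, have level at most $l_0$. Fix
\[
E=L(l_0+1),\qquad n\ge\max\{2E+1,\ 2^L,\ E\dim\Lambda\},\qquad V=\C^n .
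\]

The algebra $F=F(\Lambda)$ is free on generators $\mathsf x_w$ dual to the nonempty words $w$ of $R$. The homological degree of $\mathsf x_w$ is one less than the length of $w$. The differential is $d_0+d_1$, where $d_0$ cuts a word into two and $d_1$ multiplies adjacent letters. Give $\mathsf x_w$ \emph{order} $1+\ell(w)$. Then $d_0$ raises order by exactly one, and $d_1$ raises it by at least two. The algebra $(F,d_0)$ is the bar--cobar resolution of $\Lambda_0=\C\oplus\bar\Lambda$ with square-zero multiplication on $\bar\Lambda$.

Let $\Cyc$ be the annihilator of $[\bar R,\bar R]$ in the span of the $\mathsf x_w$. It is graded by order and stable under $d_1$. It embeds in $F_\natural$, and
\begin{equation}\label{eq:cyc}
(\Cyc,0)\longrightarrow(F_\natural,d_0)\quad\text{is a quasi-isomorphism.}
\end{equation}
To see this, consider the part of $F_\natural$ with $k$ letters. It consists of the $\mathbb Z/k$-coinvariants of $\bar\Lambda^{\otimes k}$ tensored with the cochain complex of the simplex whose vertices are the $k$ cutting positions. The cohomology of the simplex is spanned by the sum of the single cuts.

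Let $\widetilde D$ be the free graded-commutative algebra on the entries of generic $n\times n$ matrices $\rho(\mathsf x_w)$. Give it the differential for which $\rho\colon F\to M_n(\widetilde D)$ is a morphism. Put
\[
D=\widetilde D/\bigl(\tr\rho(c):c\in\Cyc\bigr).
\]
The ideal is stable under $d_0$ and $d_1$. The algebra $D$ is graded by order and by polynomial degree in the matrix entries, and $\GL(V)$ acts on it. Polynomial degree is at most order.

\begin{lemma}\label{lem:stable}
In polynomial degrees at most $E$, the following hold.
\begin{enumerate}
\item $H_i(D,d_0)=0$ for $i>0$.
\item Every invariant element of $H_0(D,d_0)\otimes\End(V)^{\otimes E}$ has the form $\sum_{s\in S_E}\rho^{\otimes E}(y_s)\circ s$, with $y_s\in\Lambda_0^{\otimes E}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the two fundamental theorems of invariant theory \cite{Pr}: for $k\le n$, the permutations in $S_k$ form a basis of the invariants of $\End(V)^{\otimes k}$. Apply this with $k=c+E$, where $c\le E+1$, and take coinvariants under the permutations of the $c$ factors that carry generators of $F$. Each permutation decomposes into cycles avoiding the other $E$ positions and paths joining those positions. Cycles give traces, and paths give products of matrices. Hence, in polynomial degree $c$, the natural map
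\[
\Sym(F_\natural)\otimes F^{\otimes E}\otimes\C[S_E]\longrightarrow\bigl(\widetilde D\otimes\End(V)^{\otimes E}\bigr)^{\GL(V)}
\]
is an isomorphism. It commutes with $d_0$.

The group $\GL(V)$ is reductive, and the traces are invariant. Passing to $D$ therefore replaces $F_\natural$ by $F_\natural/\Cyc$ on the left. By \eqref{eq:cyc}, the $d_0$-homology of the left side is then $\Lambda_0^{\otimes E}\otimes\C[S_E]$, in homological degree zero. This proves (2). It also proves (1), because every irreducible constituent of $D$ in polynomial degree at most $E$ occurs in the self-dual representation $\End(V)^{\otimes E}$.
\end{proof}

In the part of $D$ of order exactly $E$, choose a graded complement $W$ to the $d_0$-cycles. Let $J$ be the sum of $W$ and all the parts of order greater than $E$. This is a dg ideal. The $d_0$-homology of $D/J$ is the part of $H(D,d_0)$ of order at most $E$. By Lemma~\ref{lem:stable}(1) and the finite filtration by order,
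\begin{equation}\label{eq:classical}
D/J\longrightarrow A:=H_0(D/J)\quad\text{is a quasi-isomorphism.}
\end{equation}
The algebra $A$ is generated by the entries of the finitely many matrices $\rho(\mathsf x_b)$, where $b$ is a letter. All monomials of order greater than $E$ vanish in it. Thus $A$ is a commutative Artinian local algebra, and $\rho$ induces a representation
\[
\rho_A\colon\Lambda\longrightarrow M_n(A).
\]

\subsection{All the chains occur in $A$}

Composing $\rho_A$ with the generalized trace gives a map $\rho_{A*}\colon\rHC(\Lambda)\to\rHC(A)$.

\begin{proposition}\label{prop:transfer}
For every $N\ge300$ divisible by $10$, there are a morphism $D/J\to T_N$ and a class $y_N\in\rHC(\Lambda)$ such that $\beta\rho_{A*}(y_N)$ maps to $2^L\xi_N$ under
\[
\HC^-(A)\cong\HC^-(D/J)\longrightarrow\HC^-(T_N).
\]
\end{proposition}

\begin{proof}
Let $\Sigma\subset S_N$ be generated by $L$ disjoint transpositions. For $\gamma\in\Sigma$ put
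\[
\varphi_\gamma=\varphi_{\sgn\gamma}\circ\gamma\colon G(T_N)\longrightarrow R .
\]
Place the $2^L$ morphisms $\varphi_\gamma^\vee\colon F\to T_N$ on the diagonal of an $n\times n$ matrix, and use the augmentation of $F$ in the remaining diagonal positions. This gives $F\to M_n(T_N)$, and hence $\widetilde D\to T_N$. With $\langle\ ,\ \rangle$ denoting the duality pairing,
\[
\varphi_\gamma^\vee(\mathsf x_w)=\sum_M\pm\langle\mathsf x_w,\varphi_\gamma(c_M)\rangle M,
\]
where the sign depends only on $M$.

\begin{enumerate}
\item \emph{The traces vanish.} In $R_\natural$ we have
\[
\sum_\gamma\varphi_\gamma(c_M)=\varphi_+\Bigl(\sum_\gamma\sgn(\gamma)\,\gamma c_M\Bigr).
\]
The monomial $M$ involves fewer than $L$ blocks. So one of the $L$ transpositions moves none of these blocks, and fixes $c_M$. The sum is therefore zero. Thus $\tr\rho(c)$ maps to zero for every $c\in\Cyc$, and we obtain a morphism $D\to T_N$.

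\item \emph{The ideal $J$ is killed.} Generators of order greater than $l_0+1$ map to zero, by the choice of $l_0$. A monomial of order at least $E$ in the other generators has at least $L$ factors. It maps into $\bar T_N^{\,L}=0$.

\item \emph{The class lifts.} By (G2), write $\xi_N=\beta\xi'$ with $\xi'\in\rHC(T_N)$. The group $S_N$ acts on $\xi'$ by the sign. Since $\varphi_+$ is $\natural$-injective, Section~\ref{subsec:koszul} gives $y_N\in\rHC(F)=\rHC(\Lambda)$ with $\varphi_+^\vee(y_N)=\xi'$. Then $\varphi_\gamma^\vee(y_N)=\sgn(\gamma)\,\gamma\xi'=\xi'$ for every $\gamma$.

The image of $y_N$ in $\rHC(D/J)$ corresponds to $\rho_{A*}(y_N)$ under \eqref{eq:classical}. Its image in $\rHC(T_N)$ is the sum over the diagonal entries, namely $2^L\xi'$. Now apply $\beta$.\qedhere
\end{enumerate}
\end{proof}

\begin{restateB}[restated]
There is a commutative Artinian local algebra $A$, with residue field $\C$, such that no power of $S$ annihilates $\rHC_*(A)$.
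\end{restateB}

\begin{proof}
The algebra $A$ of \eqref{eq:classical} does not depend on $N$. Propositions~\ref{prop:chain} and~\ref{prop:transfer} give $S^{N/2}\rho_{A*}(y_N)\ne0$ for every $N\ge300$ divisible by $10$.
\end{proof}

\section{Projective realization}\label{sec:curve}

The classes in Proposition~\ref{prop:transfer} come from a representation of $\Lambda$. To lift them to a curve, it is enough to lift that representation.

\begin{lemma}\label{lem:arcs}
There are a representation $\rho_t\colon\Lambda\to M_n(\C[t])$ and matrices $g_1,\dots,g_k\in\GL_n(\C)$ such that the representations $g_i\rho_tg_i^{-1}$ define an injective homomorphism
\[
A\longrightarrow\prod_{i=1}^k\C[t]/(t^{E+1}).
\]
\end{lemma}

\begin{proof}
Put $o(b)=1+\ell(b)$. Consider the $\C[t]$-lattice in $\Lambda[t^{\pm1}]$ with basis $1$ and the elements $t^{-o(b)}b$. By \eqref{eq:levels}, it is stable under left multiplication by $\Lambda$. Moreover, the matrix of $b$ is $t^{o(b)}$ times a matrix congruent modulo $t$ to the matrix of $b$ in the regular representation of $\Lambda_0$.

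Let $\rho_t$ be the sum of $E$ copies of this lattice and a trivial representation, of total rank $n$. Then
\[
\rho_t(b)=t^{o(b)}\bigl(\rho_0(b)+O(t)\bigr),
\]
where the $\Lambda_0$-module $(V,\rho_0)$ has a free summand on generators $v_1,\dots,v_E$. The matrices $\rho_t(b)$ are nilpotent, so they have trace zero. Each $g\in\GL_n(\C)$ therefore defines a homomorphism $A\to\C[t]/(t^{E+1})$. On an element with lowest component of order $i\le E$, the coefficient of $t^i$ is the value of that component at $g\rho_0g^{-1}$.

We claim that no nonzero element of $H_0(D,d_0)$ of polynomial degree at most $E$ vanishes at all the points $g\rho_0g^{-1}$. Such elements would form a subrepresentation. After tensoring with $\End(V)^{\otimes E}$, it would contain a nonzero invariant. Write this invariant as in Lemma~\ref{lem:stable}(2), evaluate it at $\rho_0$, and apply it to $v_1\otimes\cdots\otimes v_E$. The terms for different $s$ lie in different summands of $V^{\otimes E}$, and each term determines $y_s$. So all the $y_s$ vanish, which proves the claim.

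Represent a nonzero element of $A$ so that the order of its lowest component is as large as possible. That component has order at most $E$ and is not a $d_0$-boundary. By the claim, some $g$ detects the element. Since $A$ is finite-dimensional, finitely many $g$ suffice.
\end{proof}

\begin{restateA}[restated]
There is an integral projective Gorenstein curve $X$, with normalization $\mathbb P^1$ and exactly one singular point, whose derived Hodge-to-de Rham spectral sequence has $d_r\neq0$ for infinitely many $r$.
\end{restateA}

\begin{proof}\leavevmode
\begin{enumerate}
\item \emph{Pinching.} Let $\widetilde\cO\subset\C(s)$ be the semilocal ring of the points $s=1,\dots,k$, and put $t=\prod_i(s-i)$. Then
\[
\widetilde\cO/(t^{E+1})=\prod_{i=1}^k\C[t]/(t^{E+1}).
\]
Let $\cO_1\subset\widetilde\cO$ be the preimage of the subalgebra $A$ given by Lemma~\ref{lem:arcs}. It is the local ring of a point on an integral curve with function field $\C(s)$.

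By the Chinese remainder theorem, choose $g\in\GL_n(\widetilde\cO)$ congruent to $g_i$ modulo $(s-i)^{E+1}$ for each $i$. The representation $g\rho_tg^{-1}$ reduces to $\rho_A$ modulo $t^{E+1}$. Hence it has entries in $\cO_1$, and $\rho_A$ lifts along $\cO_1\to A$.

\item \emph{A Gorenstein double cover.} We use the construction of \cite{BDS}. Choose an ideal $I\subseteq t^{E+1}\widetilde\cO$ of $\cO_1$ that is isomorphic to its canonical module. Put $b=st^{2E+2}\in\cO_1$ and
\[
\cO=\cO_1\oplus I\sqrt b\subset\C(\sqrt s).
\]
This is a local domain, finite over $\cO_1$, with rational function field. Since $\End_{\cO_1}(I)=\cO_1$, the projection onto the second summand freely generates $\operatorname{Hom}_{\cO_1}(\cO,I)$ over $\cO$. Thus $\cO$ is Gorenstein.

The map $\cO_1\to A$ extends to $\cO$ by sending $I\sqrt b$ to zero. So $\rho_A$ also lifts to $\cO$. Let $X$ be the projective curve obtained from $\mathbb P^1$ by pinching, with local ring $\cO$ at one point and smooth elsewhere \cite[IV, \S1]{Se}.

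\item \emph{Non-degeneration.} Since $\rho_A$ lifts to $\cO$, each class $\beta\rho_{A*}(y_N)$ lifts to $\HC^-(\cO)$. By Proposition~\ref{prop:transfer}, $\xi_N$ lies in the image of $\HC^-(\cO)$ under the morphism
\[
\cO\longrightarrow A\simeq D/J\longrightarrow T_N .
\]
The algebra $T_N$ has a semi-free model generated in degrees at least $4N-1$. Proposition~\ref{prop:chain} now verifies the hypotheses of Lemma~\ref{lem:criterion}, with exponent $N/2$, for all $N\ge300$ divisible by $10$.\qedhere
\end{enumerate}
\end{proof}

\appendix
\section{Period calculations for one block}\label{sec:periods}

We prove Proposition~\ref{prop:block}. Throughout, $5\mid N$.

\subsection{Homogeneous periods}

Let $Q'$ be a semi-free algebra with weights preserved by $\partial$, and let $h$ be an even cycle of weight one. Give $dv$ the weight of $v$, and put $D_h=\partial+ud-dh\wedge$. A \emph{period of exponent $\alpha$} is a $\C[u]$-linear map $\Psi\colon\Omega_{Q'}[u]\to\C[u^{\pm1}]$ such that $\Psi D_h=0$ and
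\[
\Psi(\psi)\in\C\,u^{\wt\psi-n-\alpha}
\]
for every monomial $n$-form $\psi$. In particular, $\Psi(\psi)=0$ when the exponent is not an integer. A period is \emph{integral} if it takes values in $\C[u]$. Tensor products of periods are periods for the sum of the potentials, and exponents add.

The Euler contraction $\iota(dv)=\wt(v)v$ satisfies $[D_h,\iota]=u\wt-h$. Hence $\Psi(h\psi)=u\wt(\psi)\Psi(\psi)$, and
\begin{equation}\label{eq:euler}
\Psi\circ\bigl(h+u(u\partial_u-n)\bigr)=u(u\partial_u+\alpha)\circ\Psi .
\end{equation}

We use the following algebraic form of the Gamma integral. Let $h=\sum_{j=1}^kX^{A_j}$ be a sum of $k$ monomials in $k$ even variables, with linearly independent exponents, and suppose that $\partial=0$. Let $\nu=\sum\theta_jA_j\in\mathbb Z^k$, where no $\theta_j$ is an integer. Write $d\log X=\bigwedge_i dX_i/X_i$. For $m_j\in\mathbb Z$, put
\[
\gamma_\nu\bigl(X^{\nu+\sum m_jA_j}\,d\log X\bigr)=\prod_j\frac{\Gamma(\theta_j+m_j)}{\Gamma(\theta_j)}\,u^{m_j},
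\]
and let $\gamma_\nu$ vanish on all other Laurent monomial forms. The boundaries of top degree are spanned by
\[
\Bigl(u\nu'_iX^{\nu'}-\sum_jA_{ji}X^{\nu'+A_j}\Bigr)d\log X,\qquad\nu'\in\mathbb Z^k,\quad1\le i\le k .
\]
The identity $\Gamma(\theta+1)=\theta\Gamma(\theta)$ shows that $\gamma_\nu$ kills them. Thus $\gamma_\nu$ is a period of exponent $\wt(X^\nu)-k$.

\subsection{The potential $g$}

The polynomial $g$ has $2N+3$ monomials in $2N+3$ variables. Let $\omega_g$ be the product of the differentials of these variables; it is odd. Put $m=z_0^3z_1$, of weight $4/5+\delta<1$. For $s=0,1$, let $\nu_s$ be the exponent of $m^s$ plus $(1,\dots,1)$.

We solve $\nu_s=\sum\theta_jA_j$. The equations for the $q_i$ and the interior $p_i$ show that all the monomials $z_1p_iq_i$ have the same coefficient $\theta$, and that all the $z_0p_{i+1}q_i$ have coefficient $1-\theta$. The equation for $z_1$ gives $\theta=(1+s)/N$. The coefficients of $z_0^5$, $p_0^5$ and $p_N^4$ are then
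\[
\frac{2+4s-N}5,\qquad\frac{1-\theta}5,\qquad\frac\theta4 .
\]
The solution is unique, so the exponents are independent. No coefficient is an integer.

We obtain periods $\gamma_s=\gamma_{\nu_s}$, whose exponents differ by $\wt m$. For a monomial $\phi$ we have $\gamma_s(\phi\omega_g)\in\C u^{\wt\phi-s\wt m}$. Since $\wt m<1$, both periods are integral, and
\begin{equation}\label{eq:ruler}
\gamma_0(\omega_g)=\gamma_1(m\omega_g)=1,\qquad\gamma_1(m\psi)\equiv\gamma_0(\psi)\pmod u\quad\text{for all }\psi .
\end{equation}

\subsection{The potential $\Delta^2+x^5+y^5$}

Let $Q_0\subset Q$ be generated by $x,y,\tilde x,\tilde y,a$, and put $h=\Delta^2+x^5+y^5$. Set
\[
\omega_0=dx\,dy\,d\Delta=dx\,dy\,(x\,d\tilde y-y\,d\tilde x),\qquad\vol=dx\,dy\,d\tilde y\,d\tilde x .
\]
From $\partial(d\tilde x)=a\,dx-x\,da$ and $\partial(d\tilde y)=a\,dy-y\,da$, we obtain $\partial\,\vol=da\,\omega_0$. Hence
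\[
\omega_0\qquad\text{and}\qquad\omega_1=a\omega_0-u\,\vol
\]
are $D_h$-cycles. The first is odd and the second is even.

\begin{lemma}\label{lem:gadget}
There are integral periods $I_0$ and $I_1$ for $(Q_0,h)$, of exponents $-21/10$ and $-2$, with the following properties. The period $I_0$ is supported on three-forms not involving $a$ or $da$. The period $I_1$ is supported on even forms of degree at most four. Finally,
\[
I_0(\omega_0)=I_1(\omega_1)=1,\qquad I_1(a\psi)\equiv I_0(\psi)\pmod u\quad\text{for all }\psi .
\]
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item Map $Q_0$ to the Laurent polynomial ring in $x,y,\Delta$ by $a\mapsto0$, $\tilde x\mapsto0$ and $\tilde y\mapsto\Delta/x$. Let $I_0$ be the pullback of $\gamma_{(1,1,1)}$, for which $\theta=(1/5,1/5,1/2)$. On a monomial three-form, $I_0$ is a multiple of $u^{\wt-9/10}$. Weights are positive, so $I_0$ is integral. Modulo $u$, only the forms $x\,dx\,dy\,d\tilde y$ and $y\,dx\,dy\,d\tilde y$ can contribute, and the second has value zero. Thus $I_0$ is congruent to the coefficient of
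\[
\mu=x\,dx\,dy\,d\tilde y .
\]

\item Consider the real subspace $\tilde y=\bar x$, $\tilde x=-\bar y$ of $\C^4$. On it, $\Delta=|x|^2+|y|^2$. For $u>0$ and a monomial $\phi$ in $x,y,\tilde x,\tilde y$ of integer weight, put
\[
\Pi(\phi\,\vol)=\frac Cu\sum_{k\ge0}\frac{(-u)^{-k}}{k!}\int\phi\,(x^5+y^5)^ke^{-\Delta^2/u}\,\vol,
\]
with the integral taken over this subspace. Let $\Pi$ vanish on all other monomial forms, including those involving $a$ or $da$.

The sum is finite, by invariance under $(x,y)\mapsto e^{i\vartheta}(x,y)$. For $\phi=1$ only $k=0$ contributes, and we choose the constant $C$ so that $\Pi(\vol)=1$. Radial scaling gives $\Pi(\phi\,\vol)\in\C u^{\wt\phi}$. Stokes' theorem, applied term by term, gives $\Pi D_h=0$. So $\Pi$ is an integral period of exponent $-3$. It is congruent modulo $u$ to the coefficient of $\vol$.

\item Let $\kappa$ be the $\C[u]$-linear functional that extracts the coefficient of $da\,\mu$, a monomial of weight one. We have $\kappa(dh\wedge\psi)=0$ for all $\psi$, by weight. The only monomial whose $\partial$-image contains $da\,\mu$ is $\vol$. Hence $\kappa D_h\equiv\Pi\pmod u$, and
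\[
I_1=u^{-1}(\kappa D_h-\Pi)
\]
is an integral period of exponent $-2$ with the stated support. It satisfies $I_1(\vol)=0$ and $I_1(a\psi)=\kappa(da\,\psi)$. The last expression is the coefficient of $\mu$ in $\psi$. This gives $I_1(\omega_1)=1$ and the congruence.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}

For the potential $f_0$, consider the odd cycles and the integral periods
\[
\eta_s=\omega_s\,\omega_s'\,m^s\omega_g,\qquad\Psi_s^\circ=\pm I_s\otimes I_s\otimes\gamma_s\qquad(s=0,1).
\]
Choose the signs so that $\Psi^\circ_s(\eta_s)=1$. By parity in the first factor, $\Psi_0^\circ(\eta_1)=\Psi_1^\circ(\eta_0)=0$. The exponents satisfy
\[
\alpha_1-\alpha_0=\tfrac1{10}+\tfrac1{10}+\wt m=1+\delta .
\]
Since $f_+^2=0$, we have $e^{\pm f_+/u}=1\pm f_+/u$. Define
\[
\Psi_s=\Psi_s^\circ\circ e^{-f_+/u},\qquad\eta=e^{f_+/u}(\eta_0+u^{-1}\eta_1).
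\]
Conjugation by $e^{f_+/u}$ takes $D_{f_0}$ to $D_f$, and takes $f_0+u(u\partial_u-n)$ to $t$. Thus the $\Psi_s$ kill boundaries, $D_f\eta=0$, and \eqref{eq:euler} gives (1). Assertion (3) is immediate from the definitions.

We check that $\eta$ has no pole in $u$. Since $\omega_0$ and $a'$ are odd,
\[
\eta_1\equiv a\omega_0\,a'\omega_0'\,m\omega_g=-f_+\eta_0\pmod u,\qquad f_+\eta_1=u^2f_+\,\vol\,\vol'\,m\omega_g .
\]
Hence $\eta=\eta_0+u^{-1}(f_+\eta_0+\eta_1)+u^{-2}f_+\eta_1$ lies in $\cK$.

The period $I_0$ kills multiples of $a$, so $\Psi_0=\Psi_0^\circ$. By \eqref{eq:ruler} and Lemma~\ref{lem:gadget},
\[
\Psi_1^\circ(f_+\psi)\equiv\pm\Psi_0^\circ(\psi)\pmod u .
\]
The sign is independent of $\psi$, because both sides vanish on a product $\psi=\psi_1\psi_2\psi_3$ of forms from the three factors unless each $\psi_i$ is odd. Therefore $\Psi_1-\epsilon u^{-1}\Psi_0$ is integral for some $\epsilon=\pm1$. Evaluating on $\eta$ gives $\epsilon=1$, which proves (2).

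Finally, the $\Psi_s$ vanish on forms of degree greater than $4+4+(2N+3)$. Every variable has weight at least $1/10$. On a monomial with $c$ undifferentiated factors, $I_s$ therefore produces a power of $u$ with exponent at least $c/10-2$, and $\gamma_s$ one with exponent at least $c/10-1$. So $\Psi_s^\circ$ produces exponents at least $c/10-5$. Composing with $1-f_+/u$ lowers this bound by at most one. This proves (4).\qed

\end{document}
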